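\documentclass{amsart}

\title{The classical $BP\lan{n}$ is not $E_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lan}[1]{\langle #1 \rangle}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fsum}[1]{\sideset{}{^{#1}}\sum}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $n\geq 3$. We prove that the truncated Brown-Peterson spectrum $BP\lan{n}$ defined by the Hazewinkel or the Araki generators has no $E_2$ ring structure compatible with its formal group law, even after $p$-completion. Since it has an $E_1$ structure, this is best possible.
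\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and let $BP$ be the Brown-Peterson spectrum, so that
\[
 \pi_*BP=\bZ_{(p)}[v_1,v_2,\ldots].
\]
Killing the generators $v_i$ with $i>n$ gives the spectrum $BP\lan{n}$ of Johnson and Wilson \cite{JoWi73}, with
\[
 \pi_*BP\lan{n}=\bZ_{(p)}[v_1,\ldots,v_n].
\]
Each choice of generators gives a \emph{form} of $BP\lan{n}$. We call the two forms given by the generators of Hazewinkel and of Araki \cite[A2.2]{Ra86} \emph{classical}. By work of Angeltveit and Lind \cite{AnLi17}, corrected and extended by Lee \cite{Lee}, all forms have the same underlying spectrum when $p$ is odd or $n\leq 3$. What distinguishes them is the formal group law. A ring structure on a form will therefore always mean one for which the quotient map $BP\to BP\lan{n}$ is a map of homotopy ring spectra.

It is an old problem to decide how commutative such a ring structure can be. Every form is an $E_1$ ring \cite{An08}. Certain forms of $BP\lan{2}$ are $E_\infty$ rings at $p=2$ and $p=3$ \cite{LaNa12,HiLa10}. In the other direction, for $n\geq 4$ no form is $E_{12}$ at $p=2$, by Lawson \cite{La18}, or $E_{2(p^2+2)}$ at an odd prime, by Senger \cite{Se}. Hahn and Wilson \cite{HaWi22} constructed an $E_3$ form for every $p$ and $n$, and used it to prove redshift for algebraic $K$-theory. Their generators are produced by an obstruction theory and are not given by a formula. This leaves the question of whether the classical $BP\lan{n}$ is an $E_3$ ring, or at least an $E_2$ ring.

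The closest earlier results concern structure relative to $MU$. Strickland \cite{St99} used a power operation to show that at $p=2$ the classical forms with $n\geq 2$ have no homotopy commutative product in $MU$-modules. Johnson and Noel \cite{JoNo10} showed at small primes that the $p$-typical orientations of $BP$ and of related spectra are not $H_\infty$. Such results do not exclude an $E_2$ ring structure, because an $E_2$ ring under $MU$ need not be an $E_2$ algebra over $MU$. We answer the question for all $n\geq 3$.

\begin{lettertheorem}\label{t:main}
Let $p$ be a prime and let $n\geq 3$. Then neither classical form of $BP\lan{n}$ admits an $E_2$ ring structure, and neither do their $p$-completions.

More generally, let $v_i$ be the Araki generators. There is no $E_2$ ring $R$ with a homotopy ring map $\phi\colon BP\to R$ such that $\bZ_p[v_1,\ldots,v_n]\to\pi_*R$ is an isomorphism and $\phi_*(v_i)\in p^2\pi_*R$ for all $i>n$.
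\end{lettertheorem}

\noindent In particular, for $n\geq 3$ the ring spectra of Hahn and Wilson are not isomorphic to classical forms as homotopy ring spectra. Our argument does not apply when $n\leq 2$, and we do not know whether the classical $BP\lan{2}$ is an $E_2$ ring.

\subsection{Main proof idea}
Suppose that $f\colon A\to B$ is an $E_2$ map from a polynomial $E_\infty$ algebra, and that $f_*(v)=0$. The first power operation $Q(v)$ is not part of an $E_2$ structure, so it need not map to zero. We prove that, if all homotopy groups lie in degrees divisible by $2p-2$, then
\[
 f_*Q(v)\in (p)+J^{p-1},
\]
where $J$ is generated by the partial derivatives of $v$. The reason is that $Q(v)$ appears as a hidden multiplication by $v$ in relative topological Hochschild homology, and the $E_2$ structure forces this multiplication to be linear over the Hochschild homology of $B$. This is the content of \S\ref{s:THH}.

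In \S\ref{s:formulas} and \S\ref{s:base} we turn this condition into the statement that an explicit polynomial lies in an explicit ideal. In \S\ref{s:proof} we show that it does not. A second grading, in which $v_j$ has weight proportional to $p^j$, reduces this to finding a single coefficient.

\section{An obstruction from Hochschild homology}\label{s:THH}
Put $q=2p-2$. We write $X_*$ for $\pi_*X$.

\begin{defn}
A spectrum is \emph{sparse} if it is connective and $p$-local, and its homotopy groups are torsion free and concentrated in degrees divisible by $q$.
\end{defn}

Let $A$ be a sparse $E_\infty$ ring with a homotopy ring map $BP\to A$. We recall the total power operation \cite{Qu71,BMMS}. For a space $X$, the $p$-th power of a class $z\in A^{2m}(X)$ is a $C_p$-equivariant map $\Sigma^\infty X_+\to (S^{2m})^{\wedge p}\wedge A$, and the Thom isomorphism turns it into a class
\[
 P(z)\in A^{2pm}(BC_p\times X).
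\]
The operation $P$ is natural and multiplicative, it is additive modulo the transfer ideal, and $P(z)$ restricts to $z^p$ on $X$. None of this requires the orientation to preserve power operations. If $X$ is a point or a product of copies of $\bC P^\infty$, then $A^*(BC_p\times X)=A^*(X)[[t]]/[p](t)$, and the transfer ideal is generated by $[p](t)/t$. For $z\in A_*$ sparseness gives
\begin{equation}\label{eq:defQ}
 P(z)=z^p+Q(z)\,t^{p-1}+\text{higher powers of $t$},
\end{equation}
with $Q(z)$ well defined in $A_*/p$.

\begin{theorem}\label{t:obstruction}
Let $k\to A$ be a map of sparse $E_\infty$ rings with $A_*=k_*[b_1,b_2,\ldots]$, and fix a homotopy ring map $BP\to A$. Let $f\colon A\to B$ be a map of $E_2$ algebras over $k$ with $B$ sparse. Suppose that $f_*$ is surjective and that its kernel $I$ is generated by a regular sequence. For a homogeneous $v\in I$, let $J\subset B_*$ be the ideal generated by the elements $f_*(\partial v/\partial b_j)$. Then
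\[
 f_*Q(v)\in (p)+J^{p-1}.
\]
\end{theorem}

The proof occupies the rest of this section. It uses the Whitehead filtration on topological Hochschild homology, as in \cite{AKSa18}. Hidden multiplicative extensions in the relative Hochschild theory of a regular quotient go back to \cite{BaLa04,An08}, and the division of $v$ by $t$ below is the device used in \cite[Appendix A]{HaWi22}.

The functor $THH(-/k)$ is symmetric monoidal, so $THH(A/k)\to THH(B/k)$ is a map of $E_1$ algebras with $S^1$-action. Define
\[
 T=THH(B/k)\otimes_{THH(A/k)}A.
\]
This is a left $THH(B/k)$-module and a right $A$-module, the two actions commute, and $S^1$ acts $A$-linearly. We write $a\cdot 1$ for the image of $a$ under the equivariant map $A\to T$.

Filter a spectrum $X$ by $X^s=\tau_{\geq qs}X$. This is a lax symmetric monoidal functor, so we can repeat the definition of $T$ in filtered spectra. The result is a filtration $\cdots\to T^1\to T^0=T$, compatible with all the structure, in which $T^s$ is $qs$-connective.

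The $s$-th graded piece of $k$, $A$ or $B$ has homotopy only in degree $qs$. Since $q$ is even, shifting the $s$-th piece by $qs$ is a symmetric monoidal equivalence of graded $H\bZ$-modules \cite[\S3.3]{Rak}. After this shift, $\gr\,k\to\gr\,A\to\gr\,B$ becomes the diagram of ordinary commutative rings $k_*\to A_*\to B_*$. In particular its $E_2$ structure refines uniquely to an $E_\infty$ structure, and $\gr\,T$ becomes the derived Hochschild complex
\[
 H=HH(B_*/k_*)\otimes_{HH(A_*/k_*)}A_*\simeq HH(B_*/A_*).
\]
This is an $E_\infty$ ring with $S^1$-action. The Hochschild-Kostant-Rosenberg filtration \cite[\S2.2]{BMS19} shows that $\pi_*H$ is even and that $\pi_{2j}H=\Gamma^j_{B_*}(I/I^2)$, a free $B_*$-module. The group $\pi_{qs+i}\gr^sT$ is the part of $\pi_iH$ of internal degree $qs$.

\begin{lemma}\label{l:filtration}
Each $T^s$ has even, torsion free homotopy groups. The map $\pi_iT^s\to\pi_i\gr^sT$ is an isomorphism for $i<q(s+1)$. In particular $\pi_{qs}T^s=B_{qs}$, and this group injects into $\pi_{qs}T$ with torsion free cokernel.
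\end{lemma}

\begin{proof}
The spectrum $T^r$ is $qr$-connective, and each $\gr^rT$ has even, torsion free homotopy groups. The claims follow from the long exact sequences.
\end{proof}

Let $Y$ be an $A$-module with even homotopy groups and an $A$-linear $S^1$-action. Its homotopy fixed point spectral sequence collapses, so $t\in\pi_{-2}A^{hS^1}$ acts injectively on $\pi_*Y^{hS^1}$ with cokernel $\pi_*Y$. We write $\bar z\in\pi_*Y$ for the image of $z\in\pi_*Y^{hS^1}$.

Now fix $v\in I$, of degree $d=qs$. It vanishes in $\pi_0H=B_*$, so
\[
 v=t\mu\quad\text{in }\pi_0H^{hS^1}
\]
for a unique class $\mu$.

\begin{lemma}\label{l:divide}
There is a class $m\in\pi_*(T^{(p-1)s})^{hS^1}$ with $v^{p-1}\cdot 1=t^{p-1}m$. The image of $\bar m$ in $\pi_qH$ is $\bar\mu^{p-1}$.
\end{lemma}

\begin{proof}
Suppose that $v^{p-1}\cdot 1=t^jm_j$ in $\pi_*(T^{(p-1)s})^{hS^1}$ for some $0\leq j\leq p-1$. In the associated graded $v^{p-1}=t^{p-1}\mu^{p-1}$, so $m_j$ maps to $t^{p-1-j}\mu^{p-1}$. If $j<p-1$, then $\bar m_j\in\pi_{(p-1)d+2j}T^{(p-1)s}$ maps to zero in the associated graded. As $2j<q$, Lemma \ref{l:filtration} shows that $\bar m_j=0$, so we can divide by $t$ once more.
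\end{proof}

\begin{lemma}\label{l:relation}
The class $\bar m\cdot v+Q(v)\cdot 1$ is divisible by $p$ in $\pi_{pd+q}T$.
\end{lemma}

\begin{proof}
Edgewise subdivision gives a $C_p$-equivariant map $B^{\wedge p}\to THH(B/k)$, natural in the $E_1$ algebra $B$. For the $E_\infty$ algebra $A$, the composite $A^{\wedge p}\to THH(A/k)\to A$ is the equivariant multiplication map \cite[\S\S III.3, IV.2]{NiSc18}. Hence $A^{\wedge p}\to A\to T$ factors equivariantly through $f^{\wedge p}$. The map $f\circ v$ is null, so its $p$-th smash power is equivariantly null. Applying the Thom isomorphism gives $P(v)\cdot 1=0$ in $\pi_*T^{hC_p}$.

By the Gysin sequence, the kernel of $\pi_*T^{hS^1}\to\pi_*T^{hC_p}$ consists of the multiples of $[p](t)$. So \eqref{eq:defQ} and Lemma \ref{l:divide} give an equation
\[
 t^{p-1}\bigl(m\cdot v+Q(v)\cdot 1+tz'\bigr)=[p](t)\,z
\]
in $\pi_*T^{hS^1}$. Since $[p](t)=pt+\cdots$ and $\pi_*T$ is torsion free, $z$ is divisible by $t^{p-2}$. Cancel $t^{p-1}$ and reduce modulo $t$.
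\end{proof}

So far we have not used the left action on $T$. It enters in the next lemma.

\begin{lemma}\label{l:ideal}
The class $\bar m\cdot v\in\pi_{pd+q}T$ is the image of an element of $J^{p-1}\subset B_*$.
\end{lemma}

\begin{proof}
Write $T(r)$ for the filtered spectrum with $T(r)^i=T^{i+r}$. Right multiplication by $v$ is a map $\Sigma^dT\to T(s)$ of filtered left $THH(B/k)$-modules. On associated graded objects it is multiplication by $v$ on $H$. This is null as a map of $HH(B_*/k_*)$-modules, because $H$ is an $E_\infty$ algebra over $HH(B_*/k_*)$ in which $v=0$.

The functor $\gr$ is left adjoint to the functor which regards a graded object as a filtered one with zero transition maps. So the composite of $v$ with the second map in the cofiber sequence $T(s+1)\to T(s)\to\gr\,T(s)$ is null, and $v$ lifts to a map of filtered left modules
\[
 c\colon\Sigma^dT\to T(s+1).
\]
Thus $\bar m\cdot v$ is the image of $c(\bar m)\in\pi_{pd+q}T^{ps+1}=B_{pd+q}$. The map $\gr(c)$ is an $HH(B_*/k_*)$-linear map $H\to\Sigma^qH$, and by Lemma \ref{l:divide}
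\[
 c(\bar m)=\gr(c)(\bar\mu^{p-1})\in\pi_0H=B_*.
\]

Compose $\gr(c)$ with the truncation $\Sigma^qH\to\Sigma^qB_*$. By linearity, the composite factors as the map of $E_\infty$ rings
\[
 H\longrightarrow C=B_*\otimes_{HH(B_*/k_*)}H\simeq B_*\otimes_{HH(A_*/k_*)}A_*
\]
followed by a $B_*$-linear map $C\to\Sigma^qB_*$. It therefore suffices to show that $\bar\mu$ maps into $J\cdot\pi_2C$.

The fiber of $HH(A_*/k_*)\to A_*$ is $1$-connective with first homotopy group $\Omega^1_{A_*/k_*}$. This gives a natural isomorphism $\pi_2C\cong B_*\otimes_{A_*}\Omega^1_{A_*/k_*}$. The class $\bar\mu$ is also natural. Use the map of triples of rings
\[
 (\bZ,\bZ[z],\bZ)\to(k_*,A_*,B_*),\qquad z\mapsto v.
\]
For the first triple $\pi_2C$ is generated by $dz$. Hence $\bar\mu$ maps to an integer multiple of $dv=\sum_j(\partial v/\partial b_j)\,db_j$, which lies in $J\cdot\pi_2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:obstruction}]
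By Lemmas \ref{l:relation} and \ref{l:ideal}, the sum of $f_*Q(v)$ and an element of $J^{p-1}$ becomes divisible by $p$ in $\pi_*T$. By Lemma \ref{l:filtration} it is already divisible by $p$ in $B_*$.
\end{proof}

\section{The right unit and the first power operation}\label{s:formulas}
In this section we compute the two ingredients of Theorem \ref{t:obstruction} for the generators of $BP_*$. From now on $v_i$ denotes the Araki generator and $v_0=p$. If $F$ is the formal group law of $BP$ and $\log_F(x)=\sum l_ix^{p^i}$, then $p^il_i\in BP_*$ and
\begin{equation}\label{eq:araki}
 p\,l_m=\sum_{i=0}^m l_iv_{m-i}^{p^i},\qquad [p]_F(x)=\fsum{F}_{j\geq 0}v_jx^{p^j}.
\end{equation}
The Hazewinkel generators $v_m^H$ satisfy the first formula with the term $i=m$ omitted. See \cite[A2.2]{Ra86} for these facts.

\begin{lemma}\label{l:congruence}
For $m\geq 2$ we have $v_m\equiv v_m^H$ modulo $p^2$.
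\end{lemma}

\begin{proof}
Subtracting the two recursions gives
\[
 v_m^H-v_m=p^{p^m}l_m+\sum_{0<i<m}l_i\bigl(v_{m-i}^{p^i}-(v^H_{m-i})^{p^i}\bigr).
\]
The first term is divisible by $p^2$ because $p^m-m\geq 2$. The $i$-th bracket is divisible by $p^{i+2}$. This holds by induction if $m-i\geq 2$, and because $v_1=(1-p^{p-1})v_1^H$ if $m-i=1$.
\end{proof}

Put $e_i=(p^i-1)/(p-1)$. By \eqref{eq:araki} we have $p^il_i\equiv v_1^{e_i}$ modulo $p$, so the invariant differential $\omega(x)\,dx$ of $F$ satisfies $\omega(x)\equiv\sum_{i\geq 0}v_1^{e_i}x^{p^i-1}$. For $j\geq 1$ write $z_j=v_jx^{p^j}$. Then, modulo $p$,
\begin{equation}\label{eq:theta}
 \omega(z_j)\,x^{p^j}\equiv\sum_{m\geq j}\theta_{m,j}\,x^{p^m},
 \qquad\text{where}\quad
 \theta_{m,j}=v_1^{e_{m-j}}v_j^{p^{m-j}-1}.
\end{equation}
We will use the following rule, valid for any formal group law. If $\delta$ lies in an ideal of square zero, then $z+\delta=z+_F\omega(z)\delta$, and formal sums of elements of this ideal are ordinary sums.

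\begin{lemma}\label{l:rightunit}
In $BP_*BP$, modulo $p$ and $(t_1,t_2,\ldots)^2$, we have
\[
 \sum_{j=1}^m\theta_{m,j}\bigl(\eta_R(v_j)-v_j\bigr)\equiv-\sum_{i=1}^{m-1}t_i\,v_{m-i}^{p^i}.
\]
\end{lemma}

\begin{proof}
Ravenel's formula \cite[A2.2.5]{Ra86} says that $\sum^Ft_i\eta_R(v_j)^{p^i}=\sum^Fv_it_j^{p^i}$, where both sums are over $i,j\geq 0$ and $t_0=1$. By homogeneity we may multiply the $(i,j)$ terms by $x^{p^{i+j}}$. Modulo the given ideal we obtain
\[
 \fsum{F}_{j\geq 1}\eta_R(v_j)x^{p^j}\;+_F\;\fsum{F}_{i,j\geq 1}t_i\,v_j^{p^i}x^{p^{i+j}}\equiv\fsum{F}_{j\geq 1}z_j.
\]
Apply the rule above and \eqref{eq:theta}, and take the coefficient of $x^{p^m}$.
\end{proof}

Now let $A$ be a sparse $E_\infty$ ring with a homotopy ring map $BP\to A$, and put $y=t^{p-1}$. Modulo $t^p$ the transfer ideal is generated by $p+v_1y$. So $P$ induces a ring homomorphism
\[
 A_*\to\Lambda=A_*[y]/(y^2,p+v_1y),\qquad z\mapsto z^p+yQ(z).
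\]
In $\Lambda$ we have $py=p^2=0$, and $y\Lambda\cong A_*/p$. It follows that
\begin{equation}\label{eq:cartan}
\begin{gathered}
 Q(zz')=z^pQ(z')+(z')^pQ(z),\qquad Q(z+p^2z')=Q(z),\\
 Q(z+z')\equiv Q(z)+Q(z')\pmod{(z,z')}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:power}
There are elements $\alpha_0,\alpha_1,\ldots\in A_*/p$ such that for all $m\geq 1$
\[
 \sum_{j=1}^m\theta_{m,j}^p\,Q(v_j)=-v_{m+1}+\sum_{i=0}^{m-1}\alpha_i\,v_{m-i}^{p^{i+1}}.
\]
\end{lemma}

\begin{proof}
Let $h(x)$ be the reduction of $P(x)$ modulo $t^p$ and the transfer ideal, where $x\in A^2(\bC P^\infty)$ is the coordinate. The automorphisms of $C_p$ are induced by conjugation in $\Sigma_p$, so they fix $P(x)$. They act by $t\mapsto[j](t)\equiv jt$ modulo $t^p$. Hence
\[
 h(x)=x^p+y\,a(x)\in\Lambda[[x]]
\]
for some $a(x)\in (A_*/p)[[x]]$ with $a(0)=0$. On the generator of $\widetilde A^2(S^2)$ the operation $P$ is multiplication by the Euler class $\prod_{j=1}^{p-1}[j](t)$. So $a'(0)=(p-1)!=-1$.

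By naturality, $h$ is a homomorphism from $F$ to the formal group law $G=P_*F$. Expand $h([p]_F(x))=[p]_G(h(x))$ using \eqref{eq:araki}. In $\Lambda[[x]]$ we have $h(px)=0$ and $p\,h(x)=-v_1yx^p$, and $h(x)^{p^j}=x^{p^{j+1}}$ for $j\geq 1$. We obtain
\[
 \fsum{G}_{j\geq 1}\bigl(z_j^p+y\,a(z_j)\bigr)=(-v_1yx^p)+_G\fsum{G}_{j\geq 1}\bigl(z_j^p+y\,Q(v_j)x^{p^{j+1}}\bigr).
\]
Modulo $y$, the law $G$ is the Frobenius twist of $F$. The rule for ideals of square zero, applied to $y\Lambda$, now gives
\[
 \sum_{j\geq 1}\omega(z_j)^pa(z_j)=-v_1x^p+\sum_{j\geq 1}\omega(z_j)^pQ(v_j)x^{p^{j+1}}
\]
in $(A_*/p)[[x]]$. Let $\alpha_i$ be the coefficient of $z^{p^{i+1}}$ in $\omega(z)^pa(z)=-z+\cdots$, and compare the coefficients of $x^{p^{m+1}}$.
\end{proof}

\section{The Adams summand of $MU$}\label{s:base}
To apply Theorem \ref{t:obstruction} we need a sparse substitute for $MU$. In this section $MU$ and $BP$ are $p$-completed, and smash products are taken over the $p$-complete sphere.

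Adams \cite{Ad69} split $BU_{(p)}$ as a product of $p-1$ infinite loop spaces, one of which has its homotopy in degrees divisible by $q$. Let $k$ be the $p$-completed Thom spectrum of this factor. It is an $E_\infty$ ring with an $E_\infty$ map $k\to MU$, which is an equivalence if $p=2$.

\begin{lemma}\label{l:base}
There is a homotopy ring map $\iota\colon BP\to k$ whose composite with $k\to MU\to BP$ is the identity. We have $k_*=BP_*[\gamma_i]$, where $|\gamma_i|=qi$ and $i$ runs over the positive integers not of the form $e_j$. Through either unit, $\pi_*(k\wedge k)$ is a polynomial algebra over $k_*$ on generators of degrees $q,2q,3q,\ldots$.
\end{lemma}

\begin{proof}
This is the usual calculation for $MU$ \cite[\S3.1]{Ra86}. The homology of $k$ is the tensor factor of the homology of $MU$ which is polynomial on the generators of degree divisible by $q$. The remaining generators map to zero in the homology of $BP$, so $H_*(k;\bF_p)\to H_*(BP;\bF_p)$ is surjective. By the Milnor-Moore theorem \cite[A1.1.17]{Ra86} there is an isomorphism of comodules $H_*(k;\bF_p)\cong H_*(BP;\bF_p)\otimes N$, where $N$ is the algebra of primitives. The Adams spectral sequence of $k$ therefore collapses at $E_2=\bF_p[v_0,v_1,\ldots]\otimes N$.

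Thus $k_*$ is even, and $k$ has a $p$-typical orientation $\iota$. Every ring endomorphism of $BP$ is an equivalence, so we can normalize $\iota$ as stated. Then $\iota$ and multiplication give an isomorphism of algebras $H_*(BP;\bF_p)\otimes N\cong H_*(k;\bF_p)$. So $N$ is polynomial on generators in the stated degrees, and we let the $\gamma_i$ be lifts of them. The last claim follows from the Atiyah-Hirzebruch spectral sequence.
\end{proof}

Let $S=\bF_p[v_1,\ldots,v_n][\gamma_i]$, and set $v_j=0$ in $S$ for $j>n$. Suppose given, for each $j>n$, a homogeneous polynomial $r_j\in\bZ[\gamma_i]$. We assume that almost all $r_j$ are zero and that the nonzero products $r_jv_j\in k_*$ all have the same degree. Define elements of $S$ by
\begin{equation}\label{eq:data}
\begin{gathered}
 s_j=r_j\quad(j>n),\qquad s_j=-\sum_{m>j}\theta_{m,j}\,s_m\quad(1\leq j\leq n),\\
 \ell_i=\sum_{j=1}^n s_{i+j}\,v_j^{p^i}\quad(i\geq 0),\qquad w=\sum_{m=1}^{n-1}s_m^p\,v_{m+1}.
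\end{gathered}
\end{equation}

\begin{prop}\label{p:criterion}
If there is a pair $(R,\phi)$ as in the second part of Theorem \ref{t:main}, then $w\in(\ell_1,\ell_2,\ldots)^{p-1}$.
\end{prop}

\begin{proof}
Chadwick and Mandell \cite{ChMa15} proved that every homotopy ring map from $MU$ to an $E_2$ ring with even homotopy groups lifts to an $E_2$ map. Apply this to $MU\to BP\to R$ and restrict to $k$. We get an $E_2$ map $g\colon k\to R$ with $g\iota=\phi$. Set
\[
 A=k\wedge k,\qquad B=k\wedge R,\qquad f=1\wedge g.
\]
These are algebras over the left copy of $k$, and we orient $A$ by $\eta_R\iota$. The map $g_*$ is surjective, and its kernel is generated by part of a system of polynomial generators of $k_*$. By Lemma \ref{l:base}, $f_*$ is obtained from $g_*$ by adjoining polynomial variables in degrees divisible by $q$. So Theorem \ref{t:obstruction} applies to $f$.

For $j>n$ choose $v_j'\equiv v_j$ modulo $p^2$ in the kernel of $\phi_*$, and take
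\[
 v=\sum_{j>n}\eta_L(r_j)\,\eta_R(v_j')\in\ker f_*.
\]
We have $B_*=\pi_*(BP\wedge R)[\gamma_i]$, and multiplication $BP\wedge R\to R$ gives a ring map $B_*\to S$ fixing the $\gamma_i$. We compute the images of $J$ and of $f_*Q(v)$ in $S$. Put $r_j=0$ for $j\leq n$. Then \eqref{eq:data} says that
\begin{equation}\label{eq:inverse}
 \sum_{m\geq j}s_m\,\theta_{m,j}=r_j\quad\text{in $S$, for all $j\geq 1$}.
\end{equation}

Each $\partial/\partial b_j$ gives a derivation $D\colon A_*\to S$ which vanishes on $\eta_L(k_*)$. Its restriction along $\iota\wedge\iota$ is a derivation of $BP_*BP$ at the augmentation. By \eqref{eq:inverse} and Lemma \ref{l:rightunit},
\[
 D(v)=\sum_jr_j\,D(\eta_Rv_j)=-\sum_{i\geq 1}D(t_i)\,\ell_i.
\]
So $J$ maps into $(\ell_1,\ell_2,\ldots)$.

By \eqref{eq:cartan}, the image of $f_*Q(v)$ is $\sum_jr_j^p\,Q(v_j)$. By \eqref{eq:inverse} and Lemma \ref{l:power} this equals
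\[
 -w+\sum_{i\geq 0}\alpha_i\,\ell_i^p.
\]
Finally, $r_jv_j=0$ in $S$ for every $j$. Multiplying \eqref{eq:inverse} by $v_j$ and summing gives $\sum_{i\geq 0}v_1^{e_i}\ell_i=0$, so $\ell_0\in(\ell_1,\ell_2,\ldots)$. The proposition now follows from Theorem \ref{t:obstruction}.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
We need two calculations with polynomials. For the first, take $r_{n+1}=1$ and all other $r_j=0$, and write
\[
 \eps=v_1,\qquad u=v_{n-2},\qquad U=u^p,\qquad X=v_{n-1},\qquad Y=v_n.
\]
With $\sigma=(XY)^{p-1}-\eps^{p-1}X^{p^2-1}$, the recursion \eqref{eq:data} gives
\begin{equation}\label{eq:s}
\begin{gathered}
 s_n=-\eps Y^{p-1},\qquad s_{n-1}=\eps^2\sigma,\\
 s_{n-2}=-\eps^3u^{p-1}\sigma+\eps^{p+2}u^{p^2-1}Y^{p-1}-\eps^{p^2+p+1}u^{p^3-1}.
\end{gathered}
\end{equation}
The terms of $\ell_1$, $\ell_2$ and $w$ whose summation index is at least $n-2$ are
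\begin{align*}
 L_1&=Y^p-\eps X^pY^{p-1}+\eps^2U\sigma,\\
 L_2&=X^{p^2}-\eps U^pY^{p-1},\\
 W&=\eps^{2p}\sigma^pY-\eps^{3p}U^{p-1}\sigma^pX+\eps^{p^2+2p}U^{p^2-1}XY^{p^2-p}-\eps^{p^3+p^2+p}U^{p^3-1}X.
\end{align*}

For the moment regard $\eps,U,X,Y$ as independent variables.

\begin{defn}
We give $\eps,U,X,Y$ the \emph{degrees} $1,\,p,\,p+1,\,p^2+p+1$ and the \emph{weights} $0,\,1,\,1,\,p$.
\end{defn}

The polynomials $L_1$, $L_2$ and $W$ are homogeneous for both gradings. Modulo $\eps$ we have $L_1^p\equiv Y^{p^2}$ and $L_2\equiv X^{p^2}$. It follows that
\[
 M=\bF_p[\eps,U,X,Y]/(L_1^p,L_2)
\]
is a free $\bF_p[\eps,U]$-module on the monomials $X^iY^j$ with $i,j<p^2$. Let $\rho\colon M\to\bF_p[\eps,U]$ be the coefficient of $(XY)^{p^2-1}$.

\begin{lemma}\label{l:coefficient}
We have $\rho(WL_1)=\eps^{3p+3}U^{p+1}$.
\end{lemma}

\begin{proof}
The element $\rho(WL_1)$ has weight $p+1$ and degree $p^2+4p+3$. So it is a scalar multiple of $\eps^{3p+3}U^{p+1}$, and we may compute modulo $\eps^{3p+4}$. In $M$ we have
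\begin{equation}\label{eq:reduce}
 X^{p^2}=\eps U^pY^{p-1},\qquad Y^{p^2}\equiv\eps^{p+1}U^pY^{p^2-1}\pmod{\eps^{p+2}}.
\end{equation}
Both $L_1^p$ and $L_2$ are polynomials in $X^p$, so $\rho$ vanishes on a monomial unless the exponent of $X$ is $-1$ modulo $p$.

Suppose that $p$ is odd. The part of $WL_1$ with such exponents is $\eps^{2p+2}U\sigma^{p+1}Y$. Modulo $\eps^{p+2}$,
\[
 \sigma^{p+1}Y\equiv X^{p^2-1}Y^{p^2}-\eps^{p-1}X^{2p^2-p-1}Y^{p^2-p+1}.
\]
By \eqref{eq:reduce}, the first term is congruent to $\eps^{p+1}U^p(XY)^{p^2-1}$. The second is a multiple of $\eps^pY^{p^2}$, hence congruent to zero.

Suppose that $p=2$. Then $X(Y^2+\eps X^2Y)=\sigma Y$. Modulo $\eps^{10}$, the part of $WL_1$ with odd powers of $X$ is
\[
 \eps^6U\sigma^3Y+\eps^6U\sigma^3Y+\eps^8U^3\sigma Y^3=\eps^8U^3XY^4+\eps^9U^3(XY)^3.
\]
By \eqref{eq:reduce}, the first term on the right vanishes modulo $\eps^{10}$.
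\end{proof}

This lemma will settle every case except $(p,n)=(2,3)$, where we have to use $v_4$ and $v_5$ together.

\begin{lemma}\label{l:exception}
Let $p=2$ and $n=3$. Take $r_4=a=\gamma_{18}$, $r_5=b=\gamma_2$ and all other $r_j=0$. Then $w\notin(\ell_1,\ell_2,\ldots)$.
\end{lemma}

\begin{proof}
We set the other $\gamma_i$ to zero and work in $\bF_2[\eps,X,Y,a,b]$. By \eqref{eq:data},
\begin{align*}
 s_3&=\eps Ya+\eps^3Y^3b, & \ell_1&=\eps^2s_2+X^2s_3+Y^2a,\\
 s_2&=\eps Xs_3+\eps^3X^3a+\eps^7X^7b, & \ell_2&=\eps^4s_3+X^4a+Y^4b,\\
 s_1&=\eps^2s_2+\eps^6s_3+\eps^{14}a+\eps^{30}b, & \ell_3&=\eps^8a+X^8b.
\end{align*}
Also $\ell_4=\eps^{16}b$, the later $\ell_i$ are zero, and $w=s_1^2X+s_2^2Y$.

Let $g\mapsto\bar g\in\bF_2[X][[\eps]]$ be the substitution
\[
 Y=a=1,\qquad b=\beta=\frac{X^4+\eps^5}{1+\eps^7}.
\]
Then $\bar\ell_2=0$, and
\[
 \bar\ell_1=1+\eps X^2+\eps^4X+\eps^5X^3+\beta(\eps^3X^2+\eps^6X+\eps^9X^7)
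\]
is a unit. In $\bF_2[X^{\pm1}][[\eps]]$ put $\kappa=X^8/((1+\eps^7)\bar\ell_3)$. Modulo $\eps^{16}$,
\begin{equation}\label{eq:kappa}
 \kappa\equiv\frac{1}{X^4+\eps^5}+\frac{\eps^8(1+\eps^7)}{X^8(X^4+\eps^5)^2},\qquad
 \beta\kappa\equiv\frac{1}{1+\eps^7}+\frac{\eps^8}{X^8(X^4+\eps^5)}.
\end{equation}
Define $\Phi(g)$ to be the coefficient of $\eps^{15}X^{-1}$ in $\bar g\kappa/\bar\ell_1$. It vanishes on all multiples of $\ell_2$, $\ell_3$ and $\ell_4$.

Suppose that $w$ lies in the ideal. Give $\eps,X,Y$ the degrees $1,3,7$. By homogeneity we may assume that the coefficient of $\ell_1$ is $Da+D'b$, where $D,D'\in\bF_2[\eps,X,Y]$ have degrees $17$ and $33$. In \eqref{eq:kappa}, the monomials with a negative power of $X$ have degree at most $-12$ in $\kappa$ and at most $-28$ in $\beta\kappa$. So in $(\bar D+\bar D'\beta)\kappa$ they have degree at most $5$, whereas $\eps^{15}X^{-1}$ has degree $12$. Hence $\Phi(w)=0$.

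We now compute $\Phi(w)$ directly. We have $w=a^2w_a+b^2w_b$ with $w_a,w_b\in\bF_2[\eps,X,Y]$. The polynomial $w_b$ is divisible by $\eps^8$, so it contributes nothing by \eqref{eq:kappa}. Modulo $\eps^{16}$,
\[
 \bar w_a\equiv\eps^4X^2+\eps^6X^6+\eps^8X^3+\eps^{10}X^7+\eps^{14}X.
\]
Put $G=\bar w_a/\bar\ell_1$. Since $\kappa\equiv X^{-4}+\eps^5X^{-8}+\eps^8X^{-16}+\eps^{10}X^{-12}$ modulo $\eps^{12}$, the value $\Phi(w)$ is the sum of the coefficients in $G$ of
\[
 \eps^{15}X^3,\qquad\eps^{10}X^7,\qquad\eps^7X^{15},\qquad\eps^5X^{11}.
\]
The last two are zero, because every monomial $\eps^iX^j$ of $G$ has $j\leq 2i$. Modulo $\eps^{16}$, the coefficient of $X^3$ in $G$ is
\[
 \eps^8+\eps^4(\eps^4+\eps^{11})+\eps^{14}\cdot\eps=0,
\]
so the first is zero too. For the second put $\xi=\eps X^2$ and $\zeta=\eps^4X$. Modulo $\eps^{11}$,
\[
 G\equiv\eps^4X^2\,\frac{(1+\xi^2)(1+\zeta)}{1+\xi+\xi^3+\zeta(1+\xi+\xi^2)}.
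\]
The coefficient of $\zeta$ in the fraction is $(1+\xi^2)(\xi^2+\xi^3)/(1+\xi+\xi^3)^2=\xi^2+\cdots$. As $\eps^{10}X^7=\eps^4X^2\cdot\xi^2\zeta$, we get $\Phi(w)=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The $p$-completion of an $E_2$ ring is an $E_2$ ring. So by Lemma \ref{l:congruence} the first statement follows from the second. Suppose that $(R,\phi)$ exists. If $(p,n)=(2,3)$, then Lemma \ref{l:exception} contradicts Proposition \ref{p:criterion}. In the other cases take $r_{n+1}=1$ and all other $r_j=0$. Proposition \ref{p:criterion} gives
\begin{equation}\label{eq:member}
 w\ell_1\in(\ell_1^p,\ell_2,\ell_3,\ldots).
\end{equation}

First let $n=3$ and let $p$ be odd. Then $U=\eps^p$, and we have $\ell_1=L_1$, $\ell_2=L_2$, $\ell_3=\eps^{p^3}$ and $w=W$. The later $\ell_i$ are zero. By \eqref{eq:member} and Lemma \ref{l:coefficient}, $\eps^{p^2+4p+3}$ is divisible by $\eps^{p^3}$. This is false for $p\geq 3$.

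Now let $n\geq 4$, with $p$ arbitrary. Set the $\gamma_i$ to zero, and set $v_j=0$ for $2\leq j\leq n-3$, so that $s_j=0$ for these $j$. In $\bF_p[\eps,u,X,Y]$ we then have
\[
 \ell_1=L_1+\eps^ps_2,\qquad\ell_2=L_2+\eps^{p^2}s_3,\qquad\ell_3=U^{p^2}+\eps^{p^3}s_4,\qquad w=W+s_1^pv_2,
\]
and $\eps^{p^4}$ divides $\ell_i$ for $i\geq 4$. By \eqref{eq:s}, $\eps^3$ divides $s_2$ and $\eps^2$ divides $s_3$. By \eqref{eq:data}, $\eps^{p+3}$ then divides $s_1$. Hence, modulo $\eps^{3p+4}$, we have $w\equiv W$ and $\ell_i\equiv 0$ for $i\geq 4$.

The ring
\[
 M'=\bF_p[\eps,u,X,Y]/(\ell_1^p,\ell_2,\ell_3)
\]
is free over $\bF_p[\eps]$, because its relations are homogeneous and reduce modulo $\eps$ to the regular sequence $Y^{p^2},X^{p^2},u^{p^3}$. Write $W=\eps^{2p}W'$. Cancelling $\eps^{2p}$ in \eqref{eq:member} shows that $W'\ell_1=0$ in
\[
 M'/\eps^{p+4}=\bF_p[\eps,u,X,Y]/(L_1^p,L_2,U^{p^2},\eps^{p+4}).
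\]
In this ring $W'\ell_1=W'L_1$. This is clear for $n\geq 5$, where $s_2=0$. For $n=4$ the difference is
\[
 -\eps^{p+3}(uXY)^{p-1}\cdot(XY)^{p^2-p}Y,
\]
which is a multiple of $\eps^{p+3}Y^{p^2}$ and so vanishes by \eqref{eq:reduce}. Thus $W'L_1=0$ in $M'/\eps^{p+4}$, and Lemma \ref{l:coefficient} gives
\[
 \eps^{p+3}U^{p+1}\in(U^{p^2},\eps^{p+4})\subset\bF_p[\eps,u].
\]
This is false because $p+1<p^2$. So $(R,\phi)$ does not exist.
\end{proof}

\end{document}
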